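\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{corol}{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{thmtool}[lemma]{Theorem}
\newtheorem*{clm}{Claim}
\newcommand{\Bin}{\mathrm{Bin}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}

\title{Hamilton packings in a random graph fail\\ only as often as its minimum degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G\sim G(n,p)$. We prove that the events ``$G$ has no $k$ edge-disjoint Hamilton cycles'' and ``$\delta(G)<2k$'' have asymptotically equal probabilities, however $p$ and $k$ depend on $n$. For $k=1$ this is a theorem of Alon and Krivelevich, and in that case we also find the exact asymptotics of the error term.
\end{abstract}

\section{Introduction and main results}\label{sec-intro}

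Let $\psi(G)$ denote the maximum number of edge-disjoint Hamilton cycles in a graph $G$. Clearly $\psi(G)\le\lfloor\delta(G)/2\rfloor$, and a long line of research shows that in random graphs this trivial bound is the one that matters. For a single cycle this goes back to Koml\'os and Szemer\'edi \cite{KS83} and to Bollob\'as \cite{B84}, and for a bounded number of cycles to Bollob\'as and Frieze \cite{BF}. Frieze and Krivelevich \cite{FK} conjectured that for every $p=p(n)$, the random graph $G\sim G(n,p)$ asymptotically almost surely satisfies $\psi(G)=\lfloor\delta(G)/2\rfloor$. The conjecture was proved by the combined work of Knox, K\"uhn and Osthus \cite{KKO}, Krivelevich and Samotij \cite{KSa}, and K\"uhn and Osthus \cite{KO}.

These results say that the \emph{difference} between $\Pr(\psi(G)<k)$ and $\Pr(\delta(G)<2k)$ tends to zero. Above the threshold both probabilities tend to zero, and to learn why the packing fails one has to look at their \emph{ratio}. McDiarmid and Yolov \cite{MY} gave estimates on the logarithmic scale. Among other things they showed that, for $p$ bounded away from $1$,
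\[
n\log(1-p)\le\log\Pr(\psi(G)<k)\le n\log(1-p)+(2+o(1))k\sqrt n\log n .
\]
Alon and Krivelevich \cite{AK} then found the ratio for one cycle: for every $p=p(n)$,
\begin{equation}\label{eq-AK}
\Pr(G\text{ is not Hamiltonian})=(1+o(1))\Pr(\delta(G)<2).
\end{equation}
This leaves two questions. For how many cycles does such a statement hold, and how large is the error term in \eqref{eq-AK}? Our main result answers the first question, with no restriction on either parameter.

\begin{thm}\label{main-thm}
Let $0\le p=p(n)\le1$, let $k=k(n)$ be a positive integer, and let $G\sim G(n,p)$. Then
\[
\Pr(G\text{ has no $k$ edge-disjoint Hamilton cycles})=(1+o(1))\Pr(\delta(G)<2k).
\]
\end{thm}

Since $p(n)$ and $k(n)$ are arbitrary, the $o(1)$ term is uniform in both. In other words, the entire lower tail of $\psi(G)$ is asymptotically equal to that of $\lfloor\delta(G)/2\rfloor$.

The second question asks how likely $G$ is to be non-Hamiltonian although $\delta(G)\ge2$. Bollob\'as, Fenner and Frieze \cite{BFF} showed that a random graph with a given number of edges, conditioned to have minimum degree at least two, becomes Hamiltonian at average degree $\frac13\log n+2\log\log n$. We determine the probability of failure everywhere above this point.

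\begin{thm}\label{error-thm}
Let $p=p(n)<1$ satisfy $np-\frac13\log n-2\log\log n\to\infty$, let $q=1-p$, and let $G\sim G(n,p)$. Then
\[
\Pr\bigl(G\text{ is not Hamiltonian}\mid\delta(G)\ge2\bigr)=(1+o(1))\left(\tfrac14n^4p^4q^{2n-7}+\tfrac16n^7p^6q^{3n-12}\right).
\]
\end{thm}

The first term counts pairs of vertices of degree two with the same neighbourhood. The second counts triples of vertices of degree two with a common neighbour, which is the obstruction found in \cite{BFF}. As a consequence we obtain the sharp form of \eqref{eq-AK}.

\begin{corol}\label{error-cor}
Let $p=p(n)<1$ satisfy $np-\log n-\log\log n\to\infty$, let $G\sim G(n,p)$, and put $\varepsilon=\Pr(\delta(G)<2)$. Then
\[
\Pr(G\text{ is not Hamiltonian})=\varepsilon+(1+o(1))\,p^2\varepsilon^2\left(\frac1{4(1-p)^3}+\frac{np\,\varepsilon}6\right).
\]
\end{corol}

Our proof of Theorem \ref{main-thm} takes the solution of the Frieze--Krivelevich conjecture as an input and amplifies it. Talagrand's inequality shows that even a very atypical graph contains almost all the edges of some packing, and we then replace the missing edges. The replacement uses P\'osa's rotations \cite{POS}. Separating the vertices of low degree, using the degree surplus of the other vertices, and keeping a random graph in reserve are familiar from \cite{KKO,KSa}. Linear forests are extended to Hamilton cycles in related ways in \cite{AA,DK}, and rotations that draw on two different graphs appear in \cite{LS}. For dense graphs we find a regular spanning subgraph and decompose it, as in \cite{KO}.

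Section \ref{sec-defs} collects notation and tools. Theorem \ref{main-thm} is proved in Section \ref{sec-proof}, and Theorem \ref{error-thm} and Corollary \ref{error-cor} in Section \ref{sec-error}.

\section{Notation, definitions and auxiliary results}\label{sec-defs}

Logarithms are natural, $n$ is sufficiently large, and $V=\{1,\dots,n\}$ is the vertex set. We always write
\[
q=1-p,\qquad N=n-1,\qquad\mu=Np,\qquad p_0=10^{-4}.
\]
For a graph $G$ and vertex sets $A,B$ we use the following notation.
\begin{itemize}
\item $N_G(A)$: the set of all vertices with a neighbour in $A$. It may intersect $A$.
\item $e_G(A)$: the number of edges inside $A$.
\item $e_G(A,B)$: the number of ordered pairs $(a,b)\in A\times B$ with $ab\in E(G)$.
\end{itemize}
An edge \emph{touches} a set $S$ if it has an end in $S$. A \emph{linear forest} is a graph whose components are paths, possibly single vertices. It \emph{covers} $S$ if every vertex of $S$ has degree exactly two in it. The edges that touch $S$ then also form a linear forest covering $S$.

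\subsection{Graph theory}

\begin{thmtool}[\cite{BF,KKO,KSa,KO}; see {\cite[Theorem 1.10]{KO}}]\label{packing}
For every $p=p(n)$, the graph $G\sim G(n,p)$ satisfies $\psi(G)=\lfloor\delta(G)/2\rfloor$ with probability $1-o(1)$.
\end{thmtool}

A graph on $n$ vertices is a \emph{robust $(\nu,\tau)$-expander} if for every set $A$ with $\tau n\le|A|\le(1-\tau)n$, at least $|A|+\nu n$ vertices have $\nu n$ or more neighbours in $A$.

\begin{thmtool}[K\"uhn and Osthus {\cite[Theorem 1.2]{KO}}]\label{decomp}
For every $\alpha>0$ there is $\tau>0$ such that for every $\nu>0$ and all large $n$, every $r$-regular robust $(\nu,\tau)$-expander on $n$ vertices, with $r\ge\alpha n$ even, decomposes into Hamilton cycles.
\end{thmtool}

\begin{thmtool}[Chv\'atal and Erd\H{o}s \cite{CE}]\label{chvatal-erdos}
If the connectivity of a graph exceeds its independence number, then any two of its vertices are the ends of a Hamilton path.
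\end{thmtool}

The next lemma is a variant of the argument used for very dense graphs in \cite{AK}.

\begin{lemma}\label{dense-ham}
Fix $\gamma>0$. Let $G$ be a graph on $V$ with an edge between any two disjoint sets of size $\lceil\gamma n\rceil$. Suppose that $|S|\le2$, that all vertices outside $S$ have degree at least $10\gamma n$, and that some linear forest in $G$ covers $S$. Then $G$ is Hamiltonian.
\end{lemma}

\begin{proof}
The edges of the forest that touch $S$ form at most two paths, with ends outside $S$. If there are two, choose an end of each. The neighbourhoods of these ends contain disjoint sets of size $\lceil\gamma n\rceil$ avoiding both paths, and an edge between these sets lets us join the paths. So there is a path $Q$ on at most $8$ vertices with $S$ in its interior (if $S=\emptyset$, take any edge).

Let $G'$ be obtained by deleting the interior of $Q$. Its independence number is less than $3\gamma n$. After the removal of fewer than $3\gamma n$ further vertices, every component has at least $6\gamma n$ vertices, so there is only one component. By Theorem \ref{chvatal-erdos}, $G'$ has a Hamilton path between the ends of $Q$.
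\end{proof}

\subsection{The binomial distribution}

Put $h(a,b)=a\log(a/b)-a+b$. By Taylor's theorem,
\begin{equation}\label{eq-taylor}
h(a,b)=\frac{(a-b)^2}{2c}\quad\text{for some $c$ between $a$ and $b$.}
\end{equation}
For $0<p<1$ and $0\le a\le N$ let $J(a)=h(a,\mu)+h(N-a,Nq)$. Then $J(\mu)=J'(\mu)=0$ and $J''(a)=\frac1a+\frac1{N-a}$. Also $e^{-J(a)}=\inf_{\lambda}\E e^{\lambda(X-a)}$ for $X\sim\Bin(N,p)$.

\begin{lemma}[Chernoff bounds, see \cite{HOE}]\label{chernoff}
Let $X$ be a binomial random variable with mean $b$. Then
\begin{enumerate}
\item $\Pr(X\le a)\le e^{-h(a,b)}\le e^{-(b-a)^2/(2b)}$ for $0\le a\le b$;
\item $\Pr(X\ge a)\le(eb/a)^a$ for $a>0$.
\end{enumerate}
\end{lemma}

\begin{lemma}[Zubkov and Serov \cite{ZS}]\label{zs}
Let $X\sim\Bin(N,p)$ with $0<p<1$, let $1\le j<N$ be an integer, and let $\Phi$ be the standard normal distribution function. Then $\Pr(X\le j)\ge\Phi\bigl(\operatorname{sgn}(j-\mu)\sqrt{2J(j)}\bigr)$.
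\end{lemma}

\begin{lemma}\label{sparse-sets}
Let $G\sim G(n,p)$ and $g\ge\max\{200,42\log(np)\}$. Then
\[
\sum_{Z\subseteq V:\ 1\le|Z|\le3g/(100p)}2^{|Z|}\Pr\bigl(e_G(Z)\ge g|Z|/6\bigr)\le2e^{-g^2/21}.
\]
\end{lemma}

\begin{proof}
Only sets of size $z\ge g/3$ contribute. Write $z=3ug/(100p)$ with $u\le1$. By Lemma \ref{chernoff}, the sets of size $z$ contribute at most
\[
\left(\frac{2en}z\Bigl(\frac{3ezp}g\Bigr)^{g/6}\right)^z\le\left(\frac{np}u\Bigl(\frac ue\Bigr)^{g/6}\right)^z\le e^{-gz/7}.\qedhere
\]
\end{proof}

\subsection{General auxiliary results}

We use Harris's inequality \cite{HAR}: two increasing events are positively correlated, and an increasing and a decreasing event are negatively correlated. We need two more inequalities for product measures.

\begin{lemma}[Finner \cite{FIN}]\label{finner}
For each $v\in V$ let $Y_v\ge0$ be a function of the edges of $G(n,p)$ at $v$. Then $\E\prod_vY_v\le\prod_v(\E Y_v^2)^{1/2}$.
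\end{lemma}

\begin{lemma}[Talagrand \cite{TAL}]\label{talagrand}
Let $G\sim G(n,p)$, let $\mathcal A$ be a family of graphs on $V$ with $\Pr(G\in\mathcal A)\ge\frac12$, and let $u>0$. With probability at least $1-2e^{-u^2/4}$ the following holds. For every choice of weights $a_e\ge0$ on the edges of $K_n$ there is $H\in\mathcal A$ with
\[
\sum_{e\in E(G)\triangle E(H)}a_e\le u\Bigl(\sum_ea_e^2\Bigr)^{1/2}.
\]
\end{lemma}

Note that the weights in Lemma \ref{talagrand} may depend on $G$.

\section{Proof of main theorem}\label{sec-proof}

Let $\varepsilon=\Pr(\delta(G)<2k)$. Since $\delta(G)<2k$ implies $\psi(G)<k$, we have to prove that
\begin{equation}\label{eq-goal}
\Pr\bigl(\delta(G)\ge2k,\ \psi(G)<k\bigr)=o(\varepsilon).
\end{equation}
If $2k\ge N$ or $p=1$, the left side is zero, because $\psi(K_n)=\lfloor N/2\rfloor$ by Walecki's classical construction. So assume that $2k<N$ and $p<1$. Passing to subsequences, we may assume that one of the following cases holds.
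\begin{itemize}
\item {\bf The case of likely failure}: $\varepsilon$ is bounded away from zero. Here \eqref{eq-goal} follows from Theorem \ref{packing}.
\item {\bf The sparse case}: $\varepsilon\to0$ and $p\le p_0$. In Section \ref{subsec-sparse} we find $k$ linear forests with few components in total, each covering the vertices of low degree. The lemma of Section \ref{subsec-complete} turns them into Hamilton cycles.
\item {\bf The dense case}: $\varepsilon\to0$ and $p>p_0$. In Section \ref{subsec-dense} we remove cycles greedily if $k$ is small, and decompose a $2k$-regular subgraph otherwise.
\end{itemize}
In the last two cases we use the parameters
\[
j=2k-1,\qquad f=\Pr(\Bin(N,p)\le j),\qquad\Lambda=\log(1/f),\qquad t=\Lambda-\log n,\qquad y=\mu-j.
\]
Thus $e^{-t}=nf$ is the expected number of vertices of degree less than $2k$. Lemma \ref{finner} gives $1-\varepsilon\le(1-f)^{n/2}$, so $nf\to0$ and $\varepsilon\ge nf/3$. As $f\to0$, Lemma \ref{zs} shows that $y>0$, and then $\Phi(-\sqrt{2J(j)})\le f\le e^{-J(j)}$. We conclude that
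\begin{equation}\label{eq-basic}
t\to\infty,\qquad\varepsilon\ge e^{-t}/3,\qquad J(j)=(1-o(1))\Lambda.
\end{equation}

\subsection{Completing linear forests}\label{subsec-complete}

The following lemma is used for both theorems. Its point is that supplying one missing edge takes at most three edges from the random reserve, however many rotations are needed.

\begin{lemma}\label{completion}
Let $\Gamma$ be a graph on $V$ and let $S\subseteq V$. Let $k,s,M$ be positive integers, $g>0$ and $0<\rho<1$, with $|S|,s\le n/100$ and $sn\rho\ge1000(M+n)$. Assume that:
\begin{itemize}
\item[{\bf (C1)}] $\Delta(\Gamma)\le n/100$;
\item[{\bf (C2)}] $e_\Gamma(Z)<g|Z|/6$ whenever $1\le|Z|\le3s$;
\item[{\bf (C3)}] $\Gamma$ contains edge-disjoint linear forests $F_1,\dots,F_k$, each covering $S$, with $\sum_i(n-e(F_i))\le M$;
\item[{\bf (C4)}] for every $i$, every $v\notin S$ has at least $2k+g$ neighbours in $\Gamma$ outside $T_i=S\cup N_{F_i}(S)$.
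\end{itemize}
Let $R_1,R_2$ be independent random graphs on $V\setminus S$ with edge probability $\rho$. Then
\[
\Pr\bigl(\psi(\Gamma\cup R_1\cup R_2)<k\bigr)\le2e^{-sn\rho/50}.
\]
\end{lemma}

\begin{proof}
Let $X,W\subseteq V\setminus S$ be disjoint, with $|X|=s$ and $|W|\ge n/4$. By (C1), at least $sn/5$ pairs between them are not edges of $\Gamma$. By Lemma \ref{chernoff}, with probability at least $1-4^ne^{-sn\rho/40}\ge1-e^{-sn\rho/50}$,
\begin{equation}\label{eq-reserve}
\text{all such $X,W$ are joined by more than $3M$ edges of $R_1\setminus\Gamma$.}
\end{equation}
Fix $R_1$ with this property.

Extend each $F_i$ to a Hamilton cycle $C_i$ of $K_n$, and call the edges of $C_i\setminus F_i$ \emph{missing}. There are at most $M$ missing edges in total, and none touches $S$. We modify the pairs $F_i\subseteq C_i$ in steps. The graphs $F_i$ will remain edge-disjoint subgraphs of $\Gamma\cup R_1\cup R_2$, and their edges at $S$ will never change. Each step will decrease the number of missing edges, and add to $\bigcup_iF_i$ at most three edges outside $\Gamma$. In particular, $\bigcup_iF_i$ never has more than $3M$ edges outside $\Gamma$.

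Suppose that $C_i$ has a missing edge. Call a pair of vertices \emph{free} if it is not an edge of any $F_\ell$ with $\ell\ne i$. Call a Hamilton path of $K_n$ \emph{proper} if its edges at $S$ are those of $F_i$. The ends of a proper path lie outside $S$.

\begin{clm}
Let $P$ be a proper path with an end $a$. For at least $n/4$ vertices $z$ there is a proper path from $a$ to $z$ whose edges outside $P$ are free edges of $\Gamma$, apart from at most one free edge of $R_1$.
\end{clm}

To prove the claim we grow a set $X$, together with a proper path $P_z$ from $a$ to $z$ for each $z\in X$. We maintain two conditions: the edges of $P_z\setminus P$ are free edges of $\Gamma$, and every vertex outside $Z=X\cup N_P(X)$ has the same neighbours on $P_z$ as on $P$. At first $X$ consists of the other end of $P$.

Let $z\in X$ and $w\notin T_i\cup Z$. Then $zw$ is not an edge of $P_z$. Let $w'$ be the vertex following $w$ on $P_z$. It is a neighbour of $w$ on $P$, so $w'\notin X\cup S$. Hence
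\begin{equation}\label{eq-rotation}
P_z+zw-ww'
\end{equation}
is a proper path from $a$ to $w'$, in which only $z,w,w'$ have changed their neighbours. If $zw$ is a free edge of $\Gamma$, we may therefore add $w'$ to $X$.

Such an edge exists as long as $|X|<s$. Indeed, each $z\in X$ lies in fewer than $2k$ pairs that are not free, so by (C4) it sends at least $g$ free edges of $\Gamma$ outside $T_i$. If they all ended in $Z$, then $e_\Gamma(Z)\ge g|X|/2\ge g|Z|/6$, contrary to (C2).

Stop when $|X|=s$. At least $n-3|S|-3s\ge3n/4$ vertices $w$ lie outside $T_i\cup Z$. By \eqref{eq-reserve}, at least $n/2$ of them are joined to $X$ by a free edge of $R_1$. For each of these, \eqref{eq-rotation} gives a path of the required kind that ends at a neighbour of $w$ on $P$. This produces at least $n/4$ different ends, and the claim follows.

\medskip
Now delete a missing edge from $C_i$ and apply the claim to the resulting path. Then apply it to each of the paths obtained, this time keeping the new end fixed. We get proper paths with at least $n^2/32$ different unordered pairs of ends. Since $2k\le n/100$ by (C1) and (C4), at most $kn\le n^2/200$ pairs are not free. So at least $n^2/40$ of these pairs of ends are free, and we call them \emph{boosters}. If a booster is an edge of $R_2$, it closes its path into a Hamilton cycle $C_i'$. Let $F_i'$ consist of the booster, the other edges of $C_i'$ introduced by the claim, and the edges of $F_i$ that remain in $C_i'$. Replacing $F_i,C_i$ by $F_i',C_i'$ is a step as described above.

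Finally, write $R_2$ as a union of $2M$ independent random graphs with edge probability $1-(1-\rho)^{1/(2M)}$, and reveal them one at a time. Given the past, each fails to contain a current booster with probability at most $e^{-\rho n^2/(80M)}$. If a missing edge remains at the end, then at least $M$ of them have failed. This has probability at most $4^Me^{-\rho n^2/80}\le e^{-sn\rho/50}$.
\end{proof}

We apply the lemma in the following setting. Given $0<\sigma<1$ and $g>0$, let $p_1=(1-\sigma)p$ and define $\rho$ by $(1-p_1)(1-\rho)^2=q$, so that $\rho\ge\sigma p/2$. Write $G=G_1\cup R_1\cup R_2$, where $G_1\sim G(n,p_1)$ and $R_1,R_2\sim G(n,\rho)$ are independent. Put
\begin{equation}\label{eq-setting}
\begin{gathered}
s=\lfloor g/(100p)\rfloor,\qquad S=\{v:d_{G_1}(v)<2k+2g\},\\
\Gamma=G_1\cup\{e\in E(G):e\text{ touches }S\}.
\end{gathered}
\end{equation}
Conditionally on $G_1$ and $\Gamma$, the restrictions of $R_1$ and $R_2$ to $V\setminus S$ are distributed as in Lemma \ref{completion}.

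\subsection{The sparse case}\label{subsec-sparse}

Here $\varepsilon\to0$ and $p\le p_0$. By \eqref{eq-taylor} and the inequality $\log x\le x-1$ we have $y^2/(2\mu)\le h(j,\mu)\le y^2/\mu$. Also $h(N-j,Nq)\le y^2/(2Nq)\le(p/q)h(j,\mu)$. Together with \eqref{eq-basic}, this gives
\begin{equation}\label{eq-sizes}
h(j,\mu)\ge qJ(j),\qquad\frac{y^2}{2\mu}\le\Lambda\le\frac{2y^2}\mu\le2y\le2\mu .
\end{equation}
Fix a constant $0<\eta\le1/100$ such that
\begin{equation}\label{eq-eta}
h(1-u+3\eta u,\,1-3\eta u)\ge0.9995\,h(1-u,1)\qquad\text{for all }0<u\le1 .
\end{equation}
This is possible: by \eqref{eq-taylor}, the ratio of the two values of $h$ extends continuously to $(u,\eta)\in[0,1]\times[0,1/100]$, and it equals $1$ when $\eta=0$. We use the setting \eqref{eq-setting} with
\[
g=\eta y,\qquad\sigma=\eta t/y .
\]
By \eqref{eq-sizes}, $\sigma\mu\le2\eta y$ and $g\ge\eta\sqrt{\mu\Lambda/2}\to\infty$. Consider the following properties.
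\begin{itemize}
\item[{\bf (P0)}] $\delta(G)\ge2k$;
\item[{\bf (P1)}] $\Delta(G)\le n/100$;
\item[{\bf (P2)}] $e_G(Z)<g|Z|/6$ whenever $1\le|Z|\le3s$;
\item[{\bf (P3)}] $|S|\le n^{0.01}$, and either (a) no two vertices of $S$ are within distance $4$ in $G$, or (b) $\min\{k,g\}\ge n^{0.04}$;
\item[{\bf (P4)}] there are edge-disjoint Hamilton cycles $H_1,\dots,H_k$ of $K_n$ with $m_0+n^{0.01}m_1\le3n\sqrt t$. Here $m_1$ counts the edges of $\bigcup_iH_i\setminus G_1$ that touch $S$, and $m_0$ counts those that do not.
\end{itemize}

\begin{lemma}\label{sparse-properties}
Each of {\bf (P1)}--{\bf (P4)} fails with probability $o(e^{-t})$.
\end{lemma}

\begin{proof}
{\bf (P1).} The probability of failure is at most $n(100ep_0)^{n/100}\le e^{-n/100}$, while $t\le2\mu\le2p_0n$.

\smallskip\noindent{\bf (P2).} This follows from Lemma \ref{sparse-sets}, since $g^2\ge\eta^2\mu\Lambda/2$ and $\mu\to\infty$.

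\smallskip\noindent{\bf (P3).} Let $\pi=\Pr(\Bin(n-5,p_1)<2k+2g)$. The mean of this binomial variable is at least $\mu-3\eta y$, and $2k+2g\le j+3\eta y$. The function $h$ is homogeneous, so Lemma \ref{chernoff}, \eqref{eq-eta} with $u=y/\mu$, \eqref{eq-sizes} and \eqref{eq-basic} give $\pi\le e^{-0.999\Lambda}$. Thus
\[
K:=(n\pi)^2\le n^{0.002}e^{-1.998t}.
\]
Fix a set $U$ of at most five vertices and condition on the edges inside it. By looking only at the edges leaving $U$, we see that two given vertices of $U$ both lie in $S$ with probability at most $\pi^2$. In particular $\E\,|S|(|S|-1)\le K$, and so $\Pr(|S|>n^{0.01})=O(n^{-0.02}K)=o(e^{-t})$. For the rest of (P3) there are three possibilities.
\begin{itemize}
\item If $t\ge0.01\log n$, then (a) fails with probability at most $\Pr(|S|\ge2)\le K=o(e^{-t})$.
\item If $\mu\le n^{0.1}$, a union bound over paths shows that (a) fails with probability at most $\sum_{\ell=1}^4n^{\ell+1}p^\ell\pi^2=O(n^{-0.6}K)=o(e^{-t})$.
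\item Otherwise $\Lambda\le1.01\log n$ and $\mu>n^{0.1}$. Then $\sqrt\mu\le y=o(\mu)$ by \eqref{eq-sizes}, and (b) holds.
\end{itemize}

\noindent{\bf (P4).} For $0\le i\le N$ we have
\[
\frac{\Pr(\Bin(N,p_1)=i)}{\Pr(\Bin(N,p)=i)}=(1-\sigma)^i\Bigl(1+\frac{\sigma p}q\Bigr)^{N-i}\le e^{\sigma(\mu-i)/q}.
\]
For $i\ge\mu-4y$ this is at most $e^{t/2}$. Since $Np_1\ge\mu-y$, Lemma \ref{chernoff} and \eqref{eq-sizes} give $\Pr(\Bin(N,p_1)<\mu-4y)\le e^{-9y^2/(2\mu)}\le f$. Therefore
\[
\Pr(\delta(G_1)<2k)\le n(e^{t/2}+1)f=o(1).
\]
By Theorem \ref{packing}, $\Pr(\psi(G_1)\ge k)\ge\frac12$. Apply Lemma \ref{talagrand} to $G_1$, with $\mathcal A=\{H:\psi(H)\ge k\}$ and $u=3\sqrt t$. Its conclusion fails with probability at most $2e^{-9t/4}$. When it holds, give weight $n^{0.01}$ to the pairs touching $S$ and weight $1$ to all other pairs. If $|S|\le n^{0.01}$, then the squares of the weights sum to at most $n^2$, and (P4) follows.
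\end{proof}

\begin{lemma}\label{sparse-forests}
If {\bf (P0)}--{\bf (P4)} hold, then $\Gamma$ and $S$ satisfy {\bf (C1)}--{\bf (C4)} with $M=\lceil20n\sqrt t\,\rceil$.
\end{lemma}

\begin{proof}
Conditions (C1) and (C2) are immediate. Let $I$ be the set of indices $i$ for which $H_i\setminus G_1$ has an edge touching $S$. If (P3)(b) holds and $|I|<3|S|^2$, enlarge $I$ arbitrarily to size $3|S|^2\le k$. In any case $|I|\le m_1+3|S|^2$, and $I=\emptyset$ if $S=\emptyset$.

For $i\notin I$ let $F_i=H_i\cap G_1$; if this is the whole cycle, delete one edge that does not touch $S$. Each such $F_i$ is a linear forest covering $S$. Let $\Gamma'$ be obtained from $\Gamma$ by deleting the edges of these forests. By (P0), every vertex of $S$ has degree at least $2|I|$ in $\Gamma'$.

We claim that $\Gamma'$ contains edge-disjoint linear forests $Q_i$, $i\in I$, that cover $S$ and consist of edges touching $S$. Under (P3)(a), choose $2|I|$ edges at each vertex of $S$ and give two of them to each $Q_i$.

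Under (P3)(b), regard $I$ as a set of colours. First give every edge of $\Gamma'$ inside $S$ a colour of its own. Then treat the vertices $v\in S$ one at a time. The vertex $v$ has two \emph{slots} for each colour. The edges inside $S$ leave $m\ge2|I|-|S|\ge4|S|$ of its slots empty, and we can choose $m$ edges of $\Gamma'$ from $v$ to $V\setminus S$. Call such an edge $vw$ \emph{compatible} with a slot of colour $i$ if $w$ has no edge of colour $i$ yet. At most $|S|$ colours appear at $w$, and each colour has at most $2|S|$ edges. So the bipartite compatibility graph between the $m$ edges and the $m$ empty slots has minimum degree at least $m-2|S|\ge m/2$. By Hall's theorem it has a perfect matching, and we colour the edges accordingly. In the end, each colour class has degree two on $S$, degree at most one outside $S$, and at most one edge inside $S$. It is therefore a linear forest, which proves the claim.

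For $i\in I$, let $F_i$ consist of $Q_i$ and the edges of $H_i\cap G_1$ that do not touch $S\cup N_{Q_i}(S)$. This last set has at most $3|S|$ vertices. Thus $F_1,\dots,F_k$ are edge-disjoint linear forests covering $S$, and
\[
\sum_i(n-e(F_i))\le m_0+k+6|S||I|\le m_0+6n^{0.01}m_1+k+18n^{0.03}\le M .
\]
This is (C3). For (C4) it suffices to show that each $v\notin S$ has at most $g$ neighbours in $T_i$. Under (P3)(a) at most one vertex of $S$ is within distance two of $v$, so $v$ has at most three such neighbours. Under (P3)(b) we have $|T_i|\le3|S|\le g$.
\end{proof}

Finally, $1\le s\le n/100$, and since $t\to\infty$,
\[
sn\rho\ge\frac g{200p}\cdot n\cdot\frac{\sigma p}2=\frac{\eta^2}{400}\,nt\ge1000(M+n).
\]
By Lemmas \ref{completion}--\ref{sparse-forests}, the probability in \eqref{eq-goal} is at most $o(e^{-t})+e^{-\Omega(nt)}$. This is $o(\varepsilon)$ by \eqref{eq-basic}.

\subsection{The dense case}\label{subsec-dense}

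We start with a deterministic lemma.

\begin{lemma}\label{factor}
For every $0<\alpha<1$ there is $\xi>0$ such that the following holds for large $n$. Let $r\ge\alpha n$ be even, let $G$ be a graph on $V$ with $\delta(G)\ge r$, and write $x(Z)=\sum_{v\in Z}(d_G(v)-r)$. Suppose that
\begin{itemize}
\item[(i)] $\bigl|e_G(A,B)-\frac rn|A||B|\bigr|\le\xi n^2$ for all $A,B\subseteq V$;
\item[(ii)] for some $\ell\ge\frac12$, every set $Z$ of size $\lceil\alpha n/20\rceil$ satisfies $\ell|Z|/2\le x(Z)\le2\ell|Z|$.
\end{itemize}
Then $\psi(G)\ge r/2$.
\end{lemma}

\begin{proof}
Take $\tau$ from Theorem \ref{decomp}, and put $\nu=\alpha\tau/2$ and $\xi=\min\{\alpha^3/2000,\alpha\tau^2/12\}$. Let $H$ be a spanning subgraph of $G$ with $\Delta(H)\le r$ and as many edges as possible, and let $D=G\setminus H$. Deleting at most $x(V)$ edges of $G$ makes all degrees at most $r$, so $e(D)\le x(V)\le\xi n^2$ by (i). Hence
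\begin{equation}\label{eq-H}
e_H(A,B)\ge\alpha|A||B|-3\xi n^2\qquad\text{for all }A,B\subseteq V.
\end{equation}

We show that $H$ is $r$-regular. Call $r-d_H(v)$ the \emph{deficiency} of $v$. The deficiencies have an even sum. So if $H$ is not $r$-regular, there are vertices $u_1,u_2$ of positive deficiency, which are equal only if that deficiency is at least two. Since $\delta(G)\ge r$, there are edges $u_1a_1,u_2a_2\in D$, and we take $a_1\ne a_2$ if $u_1=u_2$. By maximality $d_H(a_i)=r$, so these two edges are distinct. Choose disjoint sets $B_i\subseteq N_H(a_i)\setminus\{u_1,u_2,a_1,a_2\}$ of size $\lfloor r/3\rfloor$, and let $C_i=N_D(B_i)$.

Suppose that $c\in C_i$ has positive deficiency, and let $bc\in D$ with $b\in B_i$. Replacing $a_ib$ by $u_ia_i$ and $bc$ contradicts the maximality of $H$, unless $c=u_i$ and its deficiency is one. It follows that
\[
x(B_i)\le\sum_{b\in B_i}d_D(b)\le\sum_{c\in C_i}d_D(c)\le x(C_i)+1 .
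\]
Averaging (ii) over subsets of $B_i$ gives $x(B_i)\ge\ell\lfloor\alpha n/3\rfloor/2>2\ell\lceil\alpha n/20\rceil+1$. The upper bound in (ii) now forces $|C_i|>\alpha n/20$. By \eqref{eq-H} there is an edge $c_1c_2\in H$ with $c_i\in C_i\setminus\{a_1,a_2\}$. Choose $b_i\in B_i$ with $b_ic_i\in D$. The walk
\[
u_1\,a_1\,b_1\,c_1\,c_2\,b_2\,a_2\,u_2
\]
alternates between $D$ and $H$. Its seven edges are distinct by our choices (note that $b_1c_1=b_2c_2$ would put $c_1c_2$ in $D$). Exchanging its three edges in $H$ for its four edges in $D$ contradicts the maximality of $H$. So $H$ is $r$-regular.

Now let $\tau n\le|A|\le(1-\tau)n$, and let $B$ be the set of vertices with fewer than $\nu n$ neighbours in $A$ in the graph $H$. By \eqref{eq-H}, $\alpha\tau n|B|-3\xi n^2\le\nu n|B|$. Hence $|B|\le\tau n/2$ and $n-|B|\ge|A|+\nu n$. So $H$ is a robust $(\nu,\tau)$-expander, and Theorem \ref{decomp} applies.
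\end{proof}

Assume now that $\varepsilon\to0$ and $p_0<p<1$, and put $r=2k$. Fix a constant $0<\gamma\le1/500$ with $\sum_{i\le20\gamma n}\binom ni\le e^{p_0n/20}$ for all large $n$. Let $\alpha=p_0\gamma^2$, take $\xi$ from Lemma \ref{factor}, and let $\zeta>0$ be a constant that is sufficiently small in terms of $\alpha$ and $\xi$. Consider the following properties.
\begin{itemize}
\item[{\bf (Q0)}] $\delta(G)\ge r$;
\item[{\bf (Q1)}] $\bigl|e_G(A,B)-p|A||B|\bigr|\le\zeta n^2$ for all $A,B\subseteq V$;
\item[{\bf (Q2)}] at most one vertex has degree at most $20\gamma n$;
\item[{\bf (Q3)}] if $r>\alpha n$, then $\bigl|\sum_{v\in Z}(d_G(v)-\mu)\bigr|\le y|Z|/6$ for every set $Z$ of size $\lceil\alpha n/20\rceil$.
\end{itemize}

\begin{lemma}\label{dense-properties}
Each of {\bf (Q1)}--{\bf (Q3)} fails with probability $o(\varepsilon)$.
\end{lemma}

\begin{proof}
We use the bounds $\varepsilon\ge f\ge q^n$.

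\smallskip\noindent{\bf (Q1).} If $q\ge\zeta^2/100$, Hoeffding's inequality \cite{HOE} and a union bound show that (Q1) fails with probability $e^{-\Omega(n^2)}$. If $q<\zeta^2/100$, then (Q1) holds unless $G$ has at least $\zeta n^2/4$ non-edges, which has probability at most $(2eq/\zeta)^{\zeta n^2/4}\le q^{\zeta n^2/8}$. In both cases the probability of failure is $O(q^{3n})$.

\smallskip\noindent{\bf (Q2).} Fix a set of $m\le3$ vertices. Each of them, independently, has at most $20\gamma n$ neighbours outside the set with probability at most $e^{p_0n/20}q^{n-3-20\gamma n}\le q^{0.9n}$. Hence
\begin{equation}\label{eq-low}
\Pr(\text{at least $m$ vertices have degree at most }20\gamma n)\le n^mq^{0.9mn}.
\end{equation}
For $m=2$ this is $o(q^n)$.

\smallskip\noindent{\bf (Q3).} Let $r>\alpha n$ and $0\le u\le y$. Since $\mu-u\ge j\ge\alpha n/2$ and $Nq+u\le n$, we have
\[
J''(\mu-u)\le\frac{3/\alpha}{Nq+u},\qquad J''(\mu\pm u/6)\ge\frac1{Nq+u}.
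\]
(If $\mu+y/6\ge N$, the upper deviation in (Q3) is impossible, and we consider only the minus sign.) Therefore
\[
J(\mu\pm y/6)=\frac1{36}\int_0^y(y-u)J''(\mu\pm u/6)\,du\ge\frac\alpha{108}\int_0^y(y-u)J''(\mu-u)\,du=\frac\alpha{108}J(j).
\]
Apply Lemma \ref{finner} with $Y_v=e^{\lambda d_G(v)/2}$ for $v\in Z$ and $Y_v=1$ otherwise, use Markov's inequality, and optimise over $\lambda$. This bounds the probabilities of the two deviations for a given $Z$ by $e^{-|Z|J(\mu\pm y/6)/2}$. By \eqref{eq-basic}, (Q3) fails with probability at most $2^{n+1}e^{-\Omega(n\Lambda)}=o(f)$.
\end{proof}

\begin{lemma}\label{dense-packing}
If {\bf (Q0)}--{\bf (Q3)} hold, then $\psi(G)\ge k$.
\end{lemma}

\begin{proof}
We distinguish three ranges of $r$.
\begin{enumerate}
\item $r\le\alpha n$. Suppose that fewer than $k$ edge-disjoint Hamilton cycles have been removed from $G$. The remaining graph has minimum degree at least two, and all its vertices but at most one have degree at least $10\gamma n$. By (Q1), any two disjoint sets of size $\lceil\gamma n\rceil$ are still joined by at least $(p_0\gamma^2-\zeta-\alpha/2)n^2>0$ edges. So Lemma \ref{dense-ham} provides another Hamilton cycle.

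\item $r>\alpha n$ and $r>(p-\xi/2)n$. First note that $y\ge3/2$. Otherwise $Nq=N-r+1-y>1/2$, and \eqref{eq-taylor} gives $J(j)\le y^2/(2j)+y^2/(2Nq)=O(1)$, contrary to \eqref{eq-basic}. Put $\ell=\mu-r=y-1$. Then $\ell\ge1/2$ and $y/6\le\ell/2$, so (Q3) gives condition (ii) of Lemma \ref{factor}. Since $|r/n-p|\le\xi/2$, (Q1) gives condition (i).

\item $\alpha n<r\le(p-\xi/2)n$. Let $X$ be the set of vertices with $|d_G(v)-np|>\sqrt\zeta\,n$. By (Q1), $|X|\le2\sqrt\zeta\,n$. Form $G'\subseteq G$ by keeping all edges that touch $X$, and keeping each other edge independently with probability $(r/n+\xi/2)/p$. By Hoeffding's inequality there is an outcome with
\begin{align*}
d_{G'}(v)&=r+\xi n/2+O(\sqrt\zeta\,n)&&\text{for all }v\notin X,\\
e_{G'}(A,B)&=(r/n+\xi/2)|A||B|+O(\sqrt\zeta\,n^2)&&\text{for all }A,B\subseteq V,
\end{align*}
where the implied constants are absolute. The vertices of $X$ keep their degrees, which lie between $r$ and $n$. As $\zeta$ is small, $G'$ satisfies the hypotheses of Lemma \ref{factor} with $\ell=\xi n/2$.\qedhere
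\end{enumerate}
\end{proof}

Lemmas \ref{dense-properties} and \ref{dense-packing} give \eqref{eq-goal} in the dense case. This completes the proof of Theorem \ref{main-thm}.

\section{The error term for one cycle}\label{sec-error}

In this section $k=1$, and $p$ is as in Theorem \ref{error-thm}. Let $\cD$ be the event that $\delta(G)\ge2$, and put
\[
\lambda_1=\tfrac14n^4p^4q^{2n-7},\qquad\lambda_2=\tfrac16n^7p^6q^{3n-12},\qquad\lambda=\lambda_1+\lambda_2 .
\]
The assumption on $p$ implies that $f=\Pr(\Bin(N,p)\le1)\to0$, and that $\lambda q^{-C}\to0$ and $\mu^Cq^{n-C}\to0$ for every constant $C$. Call a set of vertices \emph{blocked} if no linear forest in $G$ covers it. We first reduce non-Hamiltonicity to the presence of a blocked set of size at most three, and then count such sets.

The event $\cD$ may be very unlikely, but conditioning on it has little effect on local events. The next lemma also holds, with the same proof, for events that refer to the three graphs $G_1,R_1,R_2$ of Section \ref{subsec-complete}.

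\begin{lemma}\label{conditioning}
Let $U\subseteq V$ and $\cE=\cE_1\cap\cE_2$, where $\cE_1$ depends only on the pairs inside $U$, and $\cE_2$ is decreasing and depends only on the other pairs. Then $\Pr(\cE\mid\cD)\le(1-f)^{-|U|}\Pr(\cE)$.
\end{lemma}

\begin{proof}
Let $\cD'$ be the event that all vertices outside $U$ have degree at least two. It is increasing and does not depend on the pairs inside $U$. By Harris's inequality, $\Pr(\cE\cap\cD)\le\Pr(\cE_1)\Pr(\cE_2\cap\cD')\le\Pr(\cE)\Pr(\cD')$ and $\Pr(\cD)\ge(1-f)^{|U|}\Pr(\cD')$.
\end{proof}

\begin{lemma}\label{local}
Conditionally on $\cD$, the probability that $G$ is not Hamiltonian and has no blocked set of size at most three is $o(\lambda)$.
\end{lemma}

\begin{proof}
Suppose first that $p>p_0$, so that $\Pr(\cD)\to1$. The bound $O(q^{3n})$ for (Q1) and the bound \eqref{eq-low} with $m=3$ show that, except with probability $o(\lambda_1)$, (Q1) holds and at most two vertices have degree at most $20\gamma n$. By Lemma \ref{dense-ham}, either these vertices form a blocked set or $G$ is Hamiltonian.

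Now let $p\le p_0$. Then $q^n\ge e^{-1.001\mu}$, so $\lambda_1\ge e^{-2.002\mu}$ and $\lambda_2\ge ne^{-3.003\mu}$. By Harris's inequality, $\Pr(\cD)\ge(1-f)^n=e^{-o(n)}$. Use the setting \eqref{eq-setting} with $\sigma=10^{-4}$ and $g=10^{-4}\mu$. Lemma \ref{chernoff} gives
\[
\pi:=\Pr(\Bin(n-13,p_1)<2+2g)\le e^{-0.99\mu}.
\]
Call a set \emph{linked} if joining its pairs at distance at most $4$ in $G$ yields a connected graph. Conditionally on $\cD$, each of the following fails with probability $o(\lambda)$.
\begin{itemize}
\item Property (P1). Its unconditional probability of failure is at most $e^{-n/100}$.
\item Property (P2). By Lemmas \ref{conditioning} and \ref{sparse-sets}, it fails with probability $e^{-\Omega(\mu^2)}$.
\item $|S|\le n/100$. By Lemma \ref{conditioning}, the conditional expectation of $\binom{|S|}4$ is $O(n^4\pi^4)$. So the probability of failure is $O(\pi^4)=o(\lambda_1)$.
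\item $S$ has no linked subset of size four. Otherwise $G$ contains a tree on a set $U$ of at most $13$ vertices, four of which have fewer than $2+2g$ neighbours outside $U$ in $G_1$. By Lemma \ref{conditioning} this has probability $O(n\mu^{12}\pi^4)=o(\lambda_2)$.
\end{itemize}
Assume these four statements, and that $G$ has no blocked set of size at most three. A minimal blocked set is linked, since parts at distance more than $4$ from each other can be covered by disjoint families of paths. Hence $S$ is not blocked, and $\Gamma$ contains a linear forest $F_1$ covering $S$. Every $v\notin S$ has at most three vertices of $S$ within distance two, and so at most $9\le g$ neighbours in $T_1$. Thus (C1)--(C4) hold with $M=n$.

Since $s\le n/100$ and $sn\rho=\Omega(n\mu)$, Lemma \ref{completion} applies. The unconditional probability that its hypotheses hold and $G$ is not Hamiltonian is therefore $e^{-\Omega(n\mu)}=o(\lambda\Pr(\cD))$.
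\end{proof}

A \emph{configuration} is a pair $(H,Z)$, where $H$ is a connected subgraph of $K_n$, $Z\subseteq V(H)$, and every edge of $H$ touches $Z$. It \emph{occurs} if the edges of $G$ touching $Z$ are exactly those of $H$. We name three kinds.
\begin{itemize}
\item A \emph{triangle}: $H$ is a $3$-cycle and $|Z|=2$.
\item A \emph{square}: $H$ is a $4$-cycle and $Z$ consists of two opposite vertices.
\item A \emph{spider}: $H$ is $K_{1,3}$ with every edge subdivided once, and $Z$ consists of the three subdividing vertices.
\end{itemize}

\begin{lemma}\label{blocked}
Let $\delta(G)\ge2$, let $Z$ be a minimal blocked set with $|Z|\le3$, and let $H$ be formed by the edges touching $Z$. Then $(H,Z)$ is a configuration with at most $21$ edges. Either it is a triangle, a square or a spider, or $|Z|=3$ and $H$ contains a cycle.
\end{lemma}

\begin{proof}
By minimality $H$ is connected, and clearly $|Z|\ge2$. For $z\in Z$, the set $Z\setminus\{z\}$ is covered by disjoint paths with at most six vertices in total. If $z$ had two neighbours outside these paths, we could cover $z$ as well. So $d_G(z)\le7$.

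Let $Z=\{u,v\}$ and suppose that $d_G(v)\ge3$. Take a path formed by two edges at $u$, including $uv$ if it is an edge. If $v$ is an end of this path, it has a neighbour outside the path. Otherwise $v$ has two neighbours that are not both on the path. In both cases $Z$ can be covered. So $u$ and $v$ both have degree two. Then $H$ has maximum degree two and is not a path, which gives a triangle or a square.

Let $|Z|=3$ and suppose that $H$ is a tree. Consider its smallest subtree containing $Z$. If this is a path, extending it by one edge at each end covers $Z$. So it has a vertex $a\notin Z$ of degree three, and as every edge touches $Z$, the neighbours of $a$ in it are the vertices of $Z$. Suppose that some $z\in Z$ has degree at least three. Then two edges at $z$ avoiding $a$, together with two edges at each other vertex of $Z$, form a linear forest covering $Z$. So all three degrees equal two, and we have a spider.
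\end{proof}

\begin{proof}[Proof of Theorem \ref{error-thm}]
Fix an isomorphism type of configurations with $v$ vertices, $m$ edges and $|Z|=z$. By Lemma \ref{conditioning}, the expected number of such configurations that occur, conditionally on $\cD$, is $O(n^{v-m}\mu^mq^{z(n-v)})$. As $v\le m+1$, this is
\begin{equation}\label{eq-negligible}
o(\lambda_1)\ \text{ if $z\ge3$ and $H$ contains a cycle},\qquad o(\lambda_2)\ \text{ if $z\ge4$}.
\end{equation}
There are $(1+o(1))n^4/4$ squares, each occurring with probability $p^4q^{2n-7}$, and $(1+o(1))n^7/6$ spiders, each occurring with probability $p^6q^{3n-12}$. The expected number of triangles that occur is $O(n^3p^3q^{2n-6})=o(\lambda_1)$. The upper bound in the theorem now follows from Lemmas \ref{conditioning}--\ref{blocked}.

For the lower bound, note that a Hamilton cycle uses both edges at every vertex of degree two. So $G$ is not Hamiltonian if a square or a spider occurs. Fix one of these, $(H,Z)$, and let $\cE$ be the event that it occurs. The graph $G-Z$ is independent of $\cE$, so
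\[
\Pr(\cE\cap\cD)\ge\Pr(\cE)\Pr(\delta(G-Z)\ge2).
\]
If $\cD$ holds and $\delta(G-Z)<2$, then some vertex of $Z$ has a neighbour of degree at most four. By symmetry and Harris's inequality, the expected number of such neighbours of a given vertex, conditionally on $\cD$, is at most $4\Pr(\Bin(N,p)\le4)=o(1)$. Hence $\Pr(\delta(G-Z)\ge2)\ge(1-o(1))\Pr(\cD)$. Summing over all squares and spiders, we get $\sum_{\cE}\Pr(\cE\mid\cD)\ge(1-o(1))\lambda$.

By Bonferroni's inequality, it remains to show that $\sum\Pr(\cE\cap\cE'\mid\cD)=o(\lambda)$, where the sum is over pairs of distinct squares or spiders $(H,Z)$, $(H',Z')$. If $H$ and $H'$ are vertex-disjoint, then $\Pr(\cE\cap\cE')\le q^{-9}\Pr(\cE)\Pr(\cE')$. By Lemma \ref{conditioning}, these pairs contribute $O(q^{-9}\lambda^2)=o(\lambda)$. If $H$ and $H'$ share a vertex and both configurations occur, then $Z\ne Z'$ and $(H\cup H',Z\cup Z')$ occurs. Either $|Z\cup Z'|\ge4$, or $|Z\cup Z'|=3$ and one of the two is a square. Each union arises from boundedly many pairs, so by \eqref{eq-negligible} these pairs also contribute $o(\lambda)$.
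\end{proof}

\begin{proof}[Proof of Corollary \ref{error-cor}]
Here $f=(1+o(1))npq^{n-2}$ and $nf/q\to0$. Conditioning on the pair between two given vertices shows that both have degree less than two with probability at most $f^2/q$. By Bonferroni's inequality, $\varepsilon=(1+o(1))n^2pq^{n-2}=o(1)$. Theorem \ref{error-thm} gives $\Pr(G\text{ is not Hamiltonian})=\varepsilon+(1+o(1))\lambda$, where
\[
\lambda_1=(1+o(1))\frac{p^2\varepsilon^2}{4q^3},\qquad\lambda_2=(1+o(1))\frac{np^3\varepsilon^3}{6q^6}.
\]
The factor $q^{-6}$ may be dropped: it tends to $1$ if $p\to0$, and $\lambda_2=o(\lambda_1)$ if $p$ is bounded away from zero.
\end{proof}

\end{document}
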